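# Rigorous derivation of Ericksen–Leslie theory at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the three-dimensional Ericksen–Leslie system from a lattice Beris–Edwards system driven by thermal noise. In the limit of infinite system size, the mean square error is at most a constant times the temperature. Convergence therefore holds when the temperature tends to zero arbitrarily slowly. The same method derives the director equation from the Lebwohl–Lasher model at low temperature, and from the Maier–Saupe model at fixed temperature when the interaction range diverges arbitrarily slowly. The proofs combine relative entropy with reflection positivity.

## 1. Introduction

A nematic liquid crystal can be described by the orientations of its molecules, by a tensor order parameter (Landau–de Gennes theory), or by a director field (Ericksen–Leslie theory). Passing from one description to the next is the liquid crystal form of Hilbert's sixth problem.

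Kuzuu and Doi [KD] obtained the Ericksen–Leslie system formally from kinetic theory. Wang, Zhang and Zhang justified this limit in [WZZ1], and the limit from the Beris–Edwards system in [WZZ2], for smooth solutions. Weak solutions were treated by Liu and Wang [LW] without flow, and by Xin and Zhang [XZ] in two dimensions. These works start from deterministic equations. Stochastic versions, such as those discussed in [FGH], use noise that keeps the energy finite.

Thermal noise is of a different kind. In a sample of $N^3$ cells at temperature $T$, the thermal energy is of order $TN^3$, whereas a macroscopic distortion of the director costs an energy of order $N$. The energy detects the distortion only when $T\lesssim N^{-2}$. The usual theory of hydrodynamic limits [GPV, Y, FS] does not apply directly either, because the energy is not convex and the ordered phase has massless, non-commuting modes. Gao, Kirkpatrick, Marzuola, Mattingly and Newhall [GKM] obtained the harmonic map flow from spin systems whose temperature vanishes like a power of $N^{-1}$. For Ising systems with long-range interactions, the sharp interface limits of [DOPT, KS] require the interaction range to grow with the size of the sample.

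The purpose of this paper is to derive director dynamics with estimates that are **uniform in the size of the system**. We first describe the models.

### 1.1. Landau–de Gennes theory with thermal fluctuations

Let $\mathbb Q$ be the space of symmetric traceless $3\times3$ matrices. For $a,b,c>0$, set
$$F(Q)=-\tfrac a2|Q|^2-\tfrac b3\operatorname{Tr}Q^3+\tfrac c4|Q|^4+\text{const},\qquad \min F=0 .$$
The minimum is attained on
$$\mathcal M=\{s(nn-\tfrac13I):n\in\mathbb S^2\},\qquad s=\frac{b+\sqrt{b^2+24ac}}{4c},$$
and $F''$ is positive definite on the normal spaces of $\mathcal M$ [MZ, WZZ2].

Let $N\ge4$ be even, $h=1/N$, and $\mathbb T_h=h\mathbb Z^3/\mathbb Z^3\subset\mathbb T^3$. We write $\langle f,g\rangle_h=h^3\sum f:g$ for functions on sites or on bonds. The discrete gradient and Laplacian are $\nabla_h$ and $\Delta_h$. The energy is
$$\mathcal E(Q)=\frac12\|\nabla_hQ\|_h^2+\frac{h^3}{\varepsilon}\sum_xF(Q_x).\tag{1.1}$$
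We take $\varepsilon=h^2$ and $\theta=Th$, with $0<T\le1$. Then
$$\frac{\mathcal E}{\theta}=\frac1T\Big(\frac12\sum_{x\sim y}|Q_x-Q_y|^2+\sum_xF(Q_x)\Big).$$
Thus the mesh is the nematic correlation length, $T$ is the temperature in microscopic units, and $N\to\infty$ is the thermodynamic limit.

The fluid is a continuum with a mesoscopic cutoff. Fix an integer $K$ with $2\le K\le N^{1/5}$. The velocity $v$ belongs to the space $V_K$ of divergence-free trigonometric polynomials with mean zero and frequencies $|k|_\infty<K$. Let $\Pi$ be the orthogonal projection onto $V_K$.

Let $\rho\ge0$ be the Fejér kernel, with Fourier coefficients $\prod_i(1-|k_i|/K)_+$. For a lattice function $f$, put
$$\bar f(x)=h^3\sum_y\rho(x-y)f_y,\qquad x\in\mathbb T^3 .$$
With $D=Dv$ and $\Omega$ the symmetric and antisymmetric parts of $\nabla v$, define
$$B(Q)v=-v\cdot\nabla Q+\Omega Q-Q\Omega+S_Q(D),$$
$$S_Q(D)=\xi\big(D(Q+\tfrac13I)+(Q+\tfrac13I)D-2(Q+\tfrac13I)(Q:D)\big).$$
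The fluctuating Beris–Edwards system, called **model BE** below, is
$$\begin{aligned}
dQ&=\big(H+\rho*[B(\bar Q)v]\big)dt+\sqrt{2\theta}\,dW,\qquad H=\Delta_hQ-\varepsilon^{-1}F'(Q),\\
dv&=\Pi\big(-v\cdot\nabla v+\nabla\cdot\Sigma-\bar H:\nabla\bar Q\big)dt+(-\theta\eta\Delta)^{1/2}dW',\\
\Sigma&=\eta D-S_{\bar Q}(\bar H)+\bar Q\bar H-\bar H\bar Q+12\xi\theta\|\rho\|_{L^2}^2\bar Q .
\end{aligned}\tag{1.2}$$
Here $\eta>0$ and $\xi\in\mathbb R$ are arbitrary. The processes $W,W'$ are independent standard Brownian motions in $(\mathbb Q^{\mathbb T_h},\langle\cdot,\cdot\rangle_h)$ and in $V_K\subset L^2$.

The last term of $\Sigma$ makes the Gibbs measure
$$\nu\propto\exp\big(-(\mathcal E(Q)+\tfrac12\|v\|^2)/\theta\big)\,dQ\,dv$$
invariant. The noise and the nonlinear relaxation act at every site. Only the coupling to the fluid is averaged. This omits the advection of waves whose Péclet number is $O(1/K)$.

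### 1.2. Molecular theory

We also consider two molecular models without flow. In both, the dynamics is the diffusion with generator $\theta\Delta-\langle\nabla\mathcal E,\nabla\rangle_h$ on the configuration space with metric $\langle\cdot,\cdot\rangle_h$. Its invariant measure is $\nu\propto e^{-\mathcal E/\theta}$.

**Model LL** (Lebwohl–Lasher [LL]). Each site carries $Q_x=s(n_xn_x-\frac13I)\in\mathcal M$, and
$$\mathcal E=\tfrac12\|\nabla_hQ\|_h^2=hs^2\sum_{x\sim y}\big(1-(n_x\cdot n_y)^2\big),\qquad\theta=Th .$$

**Model MS** (Maier–Saupe). Each site carries $m_x\in\mathbb S^2$. Put $\sigma(m)=mm-\frac13I$ and $\sigma_x=\sigma(m_x)$. For $h^2\le\varepsilon\le1$, let
$$J=(1-\varepsilon\Delta_h)^{-1},\qquad\mathcal E=-\frac1{2\varepsilon}\langle\sigma,J\sigma\rangle_h,\qquad\theta=\frac{h^3}{\alpha\varepsilon},\qquad Q=J\sigma .$$
Here $\alpha$ is a **fixed** inverse temperature, and $R=\sqrt\varepsilon/h$ is the interaction range in lattice units.

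In this model $F$ denotes the mean-field potential
$$F(Q)=\tfrac12|Q|^2-\alpha^{-1}\log\int_{\mathbb S^2}e^{\alpha Q:\sigma(m)}dm+\text{const},\qquad\min F=0 .$$
We assume that its minimizers form one orbit $\mathcal M$ of nonzero uniaxial tensors, with $F''$ positive definite in the normal directions. This describes the nematic range of $\alpha$; see [LZZ, WZZ1].

Let $\pi_Q\propto e^{\alpha Q:\sigma}dm$, and write $[\,\cdot\,]_Q$ for the average with respect to $\pi_Q$. For $\omega\in\mathfrak{so}(3)$, let $g_{\omega,Q}$ solve
$$\operatorname{div}_{\mathbb S^2}\big(\pi_Q(\nabla g_{\omega,Q}-\omega m)\big)=0,\qquad[g_{\omega,Q}]_Q=0 .\tag{1.3}$$
For $P\in\mathcal M$, the function $g_{\omega,P}$ depends linearly and injectively on the commutator of $\omega$ and $P$, which we denote by $\omega P$. By rotational invariance there is a constant $\gamma>0$ such that
$$[\nabla g_{\omega,P}\cdot\nabla g_{\omega',P}]_P=\gamma\,\omega P:\omega'P .\tag{1.4}$$
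Up to normalization, $\gamma$ is the rotational viscosity of Kuzuu and Doi.

### 1.3. Ericksen–Leslie theory

The limit system for the velocity $u$ and the director $n$ is
$$\begin{gathered}
\partial_tu+u\cdot\nabla u=-\nabla p+\nabla\cdot(\sigma^L-2s^2\nabla n\odot\nabla n),\qquad\nabla\cdot u=0,\\
n\times(2s^2\Delta n-\gamma_1\mathbf N-\gamma_2Dn)=0 .
\end{gathered}\tag{1.5}$$
Here $D,\Omega$ are formed from $u$, $\mathbf N=\partial_tn+u\cdot\nabla n-\Omega n$, and
$$\sigma^L=\alpha_1(nn:D)nn+\alpha_2\mathbf Nn+\alpha_3n\mathbf N+\alpha_4D+\alpha_5(Dn)n+\alpha_6n(Dn).$$
With $\zeta=\xi s(2+s)/3$, the coefficients are $\gamma_1=2s^2$, $\gamma_2=-2\zeta$, and
$$\alpha_1=-\tfrac23\xi^2s^2(3-2s)(1+2s),\quad\alpha_{2,3}=\mp s^2-\zeta,\quad\alpha_4=\eta+\tfrac49\xi^2(1-s)^2,\quad\alpha_{5,6}=\tfrac13\xi^2s(4-s)\pm\zeta .$$

Put $P=s(nn-\frac13I)$. By the computation in [WZZ2, Section 3.2], (1.5) says exactly that there is a field $H_0$ with
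$$\begin{gathered}
\partial_tP=H_0+B(P)u,\qquad H_0-\Delta P\perp T_P\mathcal M,\\
\langle\partial_tu+u\cdot\nabla u,w\rangle+\eta\langle Du,Dw\rangle=\langle H_0,B(P)w\rangle\quad\text{whenever }\nabla\cdot w=0 .
\end{gathered}\tag{1.6}$$
Without flow, the director equation is the harmonic map flow into $\mathcal M$,
$$\gamma\,\partial_tP=(\Delta P)^\top,\tag{1.7}$$
where $\top$ denotes the tangential part.

### 1.4. Main results: from fluctuating models to director dynamics

Let $f_t$ be the density, with respect to $\nu$, of the law of the system at time $t$. The excess free energy is
$$\mathcal F(t)=\theta\int f_t\log f_t\,d\nu .$$
Given smooth fields $(u,P)$, put $q=Q-P$ and
$$\begin{gathered}
\ell=\langle\nabla_hQ,\nabla_hP\rangle_h-\tfrac12\|\nabla_hP\|_h^2+\langle v,u\rangle-\tfrac12\|u\|^2,\\
\mathcal R=\mathcal F-\mathbb E\ell,\qquad\mathfrak E=\mathcal R+\mathbb E\|Q-P\|_h^2 .
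\end{gathered}\tag{1.8}$$
In the molecular models we set $v=u=0$. We will see that $\mathcal R\ge0$, so $\mathfrak E$ controls the mean square error. The small parameter is
$$\delta=T+K^{-1}\ \ \text{(BE)},\qquad\delta=T+h\ \ \text{(LL)},\qquad\delta=R^{-2}+\sqrt\varepsilon\ \ \text{(MS)} .$$
Initial laws are assumed to have finite moments of all orders.

**Theorem 1.1.** *Let $(u,n)$ be a smooth solution of (1.5) on $[0,t_*]\times\mathbb T^3$ with $\int u=0$. There is a constant $C$, independent of $N$, $K$ and $T$, such that every solution of (1.2) with $\mathfrak E(0)\le1$ satisfies*
$$\sup_{0\le t\le t_*}\Big(\mathfrak E(t)+\mathbb E\|v(t)-u(t)\|^2\Big)\le C\big(\mathfrak E(0)+T+K^{-1}\big).$$

**Theorem 1.2.** *Let $P$ be a smooth solution of (1.7) on $[0,t_*]\times\mathbb T^3$, with $\gamma=1$ for model LL and $\gamma$ given by (1.4) for model MS. If $\mathfrak E(0)\le1$, then*
$$\sup_{0\le t\le t_*}\mathfrak E(t)\le C\big(\mathfrak E(0)+\delta\big),$$
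*where $C$ is independent of $N$, $T$, $R$ and $\varepsilon$.*

The hypothesis on the data is met by slowly rotated equilibrium states.

**Proposition 1.3.** *Suppose that the initial director can be completed to a smooth orthonormal frame on $\mathbb T^3$. Then each of the three models has initial laws with $\mathfrak E(0)\le C\delta$.*

For the Lebwohl–Lasher model we can also pass to the limit for all times, without any smoothness assumption.

**Theorem 1.4.** *In model LL, let $N\to\infty$ and $T\to0$ at any rate, and assume $\mathcal F(0)\le E_0$. For every $t_*$, the laws of the piecewise constant interpolants of $Q$ are tight in*
$$C([0,t_*];H^{-1})\cap L^2((0,t_*)\times\mathbb T^3).$$
*Under every limit law, $Q$ almost surely belongs to $H^1((0,t_*)\times\mathbb T^3;\mathcal M)$ and is a weak solution of (1.7) with $\gamma=1$. Moreover, $\frac12\mathbb E\|\nabla Q(t)\|^2\le E_0$ for every $t$.*

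**Remark 1.5.** No relation between $T$ and $N$, or between $R$ and $\varepsilon$, is required. In particular, the thermodynamic limit may be taken first. To our knowledge, these are the first derivations of director dynamics in that order of limits. The order $T$ in Theorem 1.1 is optimal; see Remark 2.4.

**Remark 1.6.** The proofs for model LL use only that $\mathcal M$ is an orbit of a compact connected group of orthogonal transformations. They therefore cover the XY, Heisenberg and $O(n)$ models as well. In Proposition 1.3, the initial map must then have a smooth lift to the group.

**Remark 1.7.** At fixed $T$ or fixed $R$, the coefficients of the limit equation should be renormalized. Our estimates bound this effect, but do not identify the renormalized coefficients. We treat one elastic constant, and we include flow only in model BE, through the averaged coupling in (1.2).

We close the introduction with an outline of the proof. The energy and the molecular field $H$ diverge with $N$. We replace them by $\mathcal F$ and by the *effective molecular field* $\mathcal H=-\theta\nabla\log f_t$. These obey the deterministic energy law and stay bounded.

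Rotational invariance relates $\mathcal H$ to the torque current, which is quadratic in $Q$. Its fluctuating part has the form $q:A\nabla_hq$, with $A$ antisymmetric. A direct estimate gives $h^{-1}\|q\|_h^2\sim TN$, which is useless. The main point is that nevertheless
$$\big|\mathbb E\langle q,A\nabla_hq\rangle_h\big|\le\mathcal R+C\,\mathbb E\|q\|_h^2 .$$
This follows from reflection positivity, when every bond is twisted by a rotation *centered at the macroscopic solution*. The estimate takes the place of the Boltzmann–Gibbs principle and needs no mixing property of $\nu$.

The relative entropy method is due to Yau [Y]; the functional $\mathcal R$ is also close in spirit to the modulated free energy of [BJW]. Reflection positivity was used to prove equilibrium nematic order in [AZ]. What is new here is its use in the dynamical estimate.

**Notations.** Inner products and norms without a subscript are those of $L^2(\mathbb T^3)$, and $\|\cdot\|_{p,h}$ is the lattice $L^p$ norm. For $U\in SO(3)$ we write $UQ$ for conjugation, and $\omega Q$ for its infinitesimal version. Thus $\omega$ acts antisymmetrically on $\mathbb Q$. The eigenvalues $\lambda_k$ of $-\Delta_h$, indexed by $|k|_\infty\le N/2$, satisfy
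$$\lambda_k\ge16|k|^2,\qquad\sum_{k\ne0}\lambda_k^{-1}\le CN .$$
Constants $C,c$ never depend on $N,K,T,R,\varepsilon$.

## 2. Gibbs measures and the relative free energy

We repeatedly use the entropy inequality
$$\mathbb EY\le\mathcal F+\theta\log\int e^{Y/\theta}d\nu .\tag{2.1}$$

In model MS it is convenient to enlarge the configuration space. Let $\nu$ now be the Gibbs measure of
$$\mathcal E(Q,m)=\tfrac12\|\nabla_hQ\|_h^2+\varepsilon^{-1}\big(\tfrac12\|Q\|_h^2-\langle Q,\sigma\rangle_h\big).$$
It has three properties.

* Its $m$-marginal is the original measure. Given $m$, the field $Q$ is Gaussian with mean $J\sigma$ and covariance $\theta\varepsilon J$. The trace of this covariance is at most $C\theta N\le CR^{-2}$.
* Given $Q$, the $m_x$ are independent, with laws $\pi_{Q_x}$.
* Its $Q$-marginal is the Gibbs measure of (1.1), with the mean-field potential $F$.

We extend every law of $m$ by this conditional Gaussian law. This changes neither $\mathcal F$ nor $\mathcal R$, and adds a constant of size $O(R^{-2})$ to $\mathfrak E$. From now on, $Q$ in model MS is the enlarged field.

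In all three models, the $Q$-marginal of $\nu$ is then proportional to
$$\exp\big(-\|\nabla_hQ\|_h^2/2\theta\big)\prod_x\kappa(dQ_x),$$
where $\kappa$ is a finite rotation-invariant measure on $\mathbb Q$.

### 2.1. Gaussian domination with rotations

The next lemma combines Gaussian domination [FSS] with the diamagnetic inequality [BFS]. Its proof is the classical reflection argument.

**Lemma 2.1.** *To each oriented bond assign an affine isometry $a_{xy}$ of $\mathbb Q$, with $a_{yx}=a_{xy}^{-1}$. Set*
$$Z(a)=\int\exp\Big(-\frac h{2\theta}\sum_{x\sim y}|Q_y-a_{xy}Q_x|^2\Big)\prod_x\kappa(dQ_x),$$
*where each bond is counted once. Then $Z(a)\le Z(\mathrm{id})$.*

*Proof.* Cut the torus into two mirror halves by a pair of planes bisecting bonds. On each cut bond, write the Gaussian weight as the average of
$$e^{ip:a_{xy}Q_x}\,e^{-ip:Q_y}$$
over an independent Gaussian vector $p$. The integrals over the two halves now factorize. The Cauchy–Schwarz inequality in the variables $p$ gives
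$$Z(a)^2\le Z(a^+)Z(a^-).$$
Here $a^\pm$ agrees with $a$ in one half and with its mirror image in the other. On the cut bonds $a^\pm$ is the identity, because $|a_{xy}z-a_{xy}z'|=|z-z'|$.

Consider the finitely many assignments whose values are the given isometries, their inverses, or the identity. Among the maximizers of $Z$ in this class, choose one, $\tilde a$, with the fewest nontrivial bonds. If it has a nontrivial bond, cut through that bond. Then both $\tilde a^\pm$ are maximizers, and one of them has fewer nontrivial bonds. This contradiction shows that $\tilde a=\mathrm{id}$. ∎

**Proposition 2.2.** *Let $P$ be any $\mathbb Q$-valued lattice function and let $u\in L^2$. Then*
$$\int e^{(\ell+Y)/\theta}d\nu\le1,\qquad\text{and hence}\qquad\mathbb EY\le\mathcal R,$$
*for each of the following functions $Y$.*

(i) *For any $\omega:\mathbb T_h\to\mathfrak{so}(3)$, with operator norms taken on $\mathbb Q$,*
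$$Y=\langle\Delta_hq,\omega q\rangle_h-2\|\nabla_h\omega\|_\infty^2\|q\|_h^2 .$$

(ii) *For $0\le\beta_j<\frac12$,*
$$Y=\sum_j\beta_jy_j^2+\frac\theta2\sum_j\log(1-2\beta_j),$$
*where $y_j$ are the components of $(\nabla_hq,v-u)$ along an orthonormal system $e_j$ in the product of the space of bond fields and $V_K$.*

*Proof.* The velocity is an independent Gaussian under $\nu$, so
$$\int\exp\big((\langle v,u\rangle-\tfrac12\|u\|^2)/\theta\big)d\nu\le1 .$$

For (i), apply Lemma 2.1 with
$$a_{xy}z=P_y+O_{xy}(z-P_x),\qquad O_{xy}=e^{\omega_x-\omega_y}.$$
Then $Q_y-a_{xy}Q_x=q_y-O_{xy}q_x$. The untwisted energy minus the twisted energy equals
$$\langle\nabla_hQ,\nabla_hP\rangle_h-\tfrac12\|\nabla_hP\|_h^2+h\sum_{x\sim y}q_y:(O_{xy}-1)q_x .$$
Summation by parts and antisymmetry give
$$\langle\Delta_hq,\omega q\rangle_h=h\sum_{x\sim y}q_y:(\omega_x-\omega_y)q_x .$$
Since $|e^A-1-A|\le\frac12|A|^2$ for antisymmetric $A$, the two sums differ by at most $\frac32\|\nabla_h\omega\|_\infty^2\|q\|_h^2$. This proves (i).

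For (ii), use Lemma 2.1 with translations. It shows that $\int e^{\ell/\theta}d\nu\le1$ remains true when $\nabla_hP$ is replaced by any bond field. Replace $(\nabla_hP,u)$ by $(\nabla_hP,u)+\sum z_je_j$. We obtain
$$\int\exp\Big(\frac1\theta\Big(\ell+\sum_j(z_jy_j-\tfrac12z_j^2)\Big)\Big)d\nu\le1 .$$
Average over independent centered Gaussians $z_j$ of variance $2\theta\beta_j/(1-2\beta_j)$. The $j$-th factor becomes $(1-2\beta_j)^{1/2}e^{\beta_jy_j^2/\theta}$. ∎

Taking $Y=0$ gives $\mathcal R\ge0$.

In model BE, Jensen's inequality gives $\|\bar f\|_{L^p}\le\|f\|_{p,h}$. For smooth $\varphi$, both $\bar\varphi$ and $\rho*\varphi$ differ from $\varphi$ by $O(1/K)$ in $C^1$. Apply (ii) with $\beta_j=\frac14$ to a basis of $V_K$ and to the normalized gradients of the lattice modes with $|k|_\infty<K$. Since $\theta K^3\le T$, we get
$$\mathbb E\|v-u\|^2+\mathbb E\|\nabla(\bar Q-P)\|^2\le C(\mathcal R+\delta).\tag{2.2}$$
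In all three models $|\ell|\le C(1+\|q\|_h+\|v-u\|)$. Hence $\mathfrak E\le1$ implies $\mathcal F\le C$.

### 2.2. Estimates from the bulk energy

In model BE, put
$$\psi(z)=\sqrt{1+|z|^2}-1,\qquad\Psi=h^3\sum_x\psi(q_x).$$
In the other two models, put $\Psi=\frac12\|q\|_h^2$.

**Lemma 2.3.** *Assume $\mathcal F\le C$. Let $P$ be smooth with values in $\mathcal M$, and let $\Lambda$ be a smooth field normal to $\mathcal M$ along $P$. Then*
$$\mathbb E\|q\|_h^2+|\mathbb E\langle\Lambda,q\rangle_h|\le C(\mathbb E\Psi+\delta).$$
*In model BE, moreover, $\mathbb E\|q\|_{4,h}^4\le C\min(1,\mathbb E\Psi+\delta)$.*

*Proof.* In model LL we have $|\Lambda:q|\le C|q|^2$, since $P$ and $Q$ both lie on $\mathcal M$.

In the other models, let $\mathcal E$ be the energy (1.1). For an invertible affine map $\Phi$ of $\mathbb Q^{\mathbb T_h}$, a change of variables in (2.1) gives
$$\mathbb E\big[\mathcal E(Q)-\mathcal E(\Phi Q)\big]\le\mathcal F-\theta\log|\det\Phi| .\tag{2.3}$$

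In model BE, take $\Phi Q=(Q+P)/2$. The last term of (2.3) is then $5T\varepsilon^{-1}\log2$. The gradient terms on the left are bounded below by $-C$. Therefore
$$\mathbb E\,h^3\sum_x\big(F(P_x+q_x)-F(P_x+\tfrac12q_x)\big)\le C(T+\varepsilon).$$
Each summand is at least $c|q_x|^4-C\psi(q_x)$. Together with $\psi(z)\le|z|$, this proves both $L^4$ bounds. The $L^2$ bound follows from $|z|^2\le C(\psi(z)+|z|^4)$.

In both models there is a smooth field $X$ with $F''(P)X=\Lambda$. Take $\Phi Q=Q\pm\sqrt\varepsilon X$ in (2.3). We have $\mathbb E\|Q\|_h^2\le C$, so Taylor's formula gives
$$\varepsilon^{-1/2}|\mathbb E\langle F'(Q),X\rangle_h|\le C .$$
Finally, $F'(Q):X-\Lambda:q$ is $O(|q|^2+|q|^3)$ in model BE. It is $O(|q|^2)$ in model MS, where $F'''$ is bounded. The lemma follows. ∎

### 2.3. Existence of prepared states

*Proof of Proposition 1.3.* We may write $P(0,x)=U(x)P_*$, with $P_*\in\mathcal M$ and $U:\mathbb T^3\to SO(3)$ smooth.

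**Step 1. Order in equilibrium.** We claim that
$$\int\min_{z\in\mathcal M}\|Q-z\|_h^2\,d\nu\le C\delta .\tag{2.4}$$
Let $Q_{\rm av}$ be the spatial mean of $Q$. Apply Proposition 2.2(ii) to the law $\nu$, with $P=u=0$, one Fourier mode at a time. This gives the infrared bound
$$\int\|Q-Q_{\rm av}\|_h^2\,d\nu\le C\theta\sum_{k\ne0}\lambda_k^{-1}\le C\theta N\le C\delta .$$
In model LL, (2.4) follows at once. In the other models we also use $F\ge c\operatorname{dist}(\cdot,\mathcal M)^2$.

In model BE, let $Z_T=\int e^{-\mathcal E/(Th)}\prod_x dQ_x$. Restricting the integral to $|Q_x-P_*|\le\sqrt T$ gives $Z_T\ge(cT)^{5N^3/2}$. Keeping only the bonds of a spanning tree and the potential at its root gives $Z_{2T}\le C(CT)^{5(N^3-1)/2}$. By Jensen's inequality,
$$\frac1{2\theta}\int\mathcal E\,d\nu\le\log\frac{Z_{2T}}{Z_T}\le C(N^3+|\log T|).$$
Thus $\int F(Q_x)d\nu\le C(T+h^3)$, which proves (2.4).

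In model MS, condition on $Q^\circ=Q-Q_{\rm av}$. Then $Q_{\rm av}$ has a density proportional to $e^{-\alpha N^3F_1(z)}$, where $F_1(z)=h^3\sum_xF(z+Q^\circ_x)$. Since $F''$ is bounded and $Q^\circ$ has mean zero, $|F_1-F|\le C\|Q^\circ\|_h^2$. Jensen's inequality bounds the conditional mean of $F_1$ by
$$\frac2{\alpha N^3}\log\frac{\int e^{-\alpha N^3F_1/2}dz}{\int e^{-\alpha N^3F_1}dz}\le C\big(\|Q^\circ\|_h^2+h^3\log N\big).$$
This again gives (2.4).

**Step 2. Rotation.** Choose $C_1$ large and set $\mathcal A=\{\|Q-P_*\|_h^2\le C_1\delta\}$. Cover $\mathcal M$ by balls of radius $\sqrt\delta$. By (2.4), Markov's inequality and rotational invariance,
$$\nu(\mathcal A)\ge c\,\delta^{\dim\mathcal M/2}.$$
Since $\delta\ge h$ and $\theta\le Ch\delta$, we have $\theta|\log\nu(\mathcal A)|\le C\delta$.

Let $Q'$ have the law $\nu(\cdot\,|\mathcal A)$ and put $Q_x=U(x)Q'_x$. In model MS, rotate $m_x$ in the same way. In model BE, take $v$ independent and Gaussian, with mean $\Pi u(0)$ and covariance $\theta I$. The velocity contributes $\frac12\|u(0)-\Pi u(0)\|^2\le C\delta$ to $\mathcal R$, and we omit it below.

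Clearly $\|q\|_h^2\le C_1\delta$. Rotations preserve the single-site measures, so
$$\mathcal F=\theta|\log\nu(\mathcal A)|+h\sum_{x\sim y}\mathbb E\,Q'_x:\big(1-U(x)^{-1}U(y)\big)Q'_y .$$
The law of $Q'$ is invariant under translations and under the reflection exchanging $x$ and $y$. Hence $\mathbb EQ'_x$ is constant, and only the symmetric part of $1-U(x)^{-1}U(y)$ contributes. That part is $\frac12h^2A_{xy}^TA_{xy}$, where $A_{xy}=(U(y)-U(x))/h$ acts on $\mathbb Q$. Subtracting $\mathbb E\ell$ gives
$$\mathcal R=\theta|\log\nu(\mathcal A)|+\frac{h^3}2\sum_{x\sim y}\mathbb E\,A_{xy}(Q'_x-P_*):A_{xy}(Q'_y-P_*)\le C\delta .$$

In model MS we finally pass to the $m$-marginal, which does not increase $\mathcal F$. Under $\nu$, the field $Q-J\sigma$ is centered Gaussian with covariance $\theta\varepsilon J$. Thus (2.1), applied to the joint law just constructed, gives
$$\mathbb E\|Q-J\sigma\|_h^2\le C(\varepsilon+R^{-2}),\qquad|\mathbb E\langle Q-J\sigma,\Delta_hP\rangle_h|\le C\sqrt\varepsilon .$$
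Replacing $Q$ by $J\sigma$ therefore preserves the bound $\mathfrak E\le C\delta$. ∎

**Remark 2.4.** In model BE, the differential entropy of $Q$ is at most $\frac52N^3\log(C\,\mathbb E\|q\|_h^2)$. The lower bound on $Z_T$ therefore implies, for every law,
$$\mathbb E\|q\|_h^2\ge cT\exp(-C\varepsilon\mathcal F/T).$$
So the term $T$ in Theorem 1.1 cannot be improved.

## 3. The effective molecular field

### 3.1. The free energy law

Set $\mathcal H=-\theta\nabla\log f_t$. The gradient is taken in the metric $\langle\cdot,\cdot\rangle_h$. It is taken with respect to $Q$ in models BE and LL, and with respect to $m$ in model MS.

**Lemma 3.1.** *In the molecular models,*
$$\mathcal F(t)+\int_0^t\mathbb E\|\mathcal H\|_h^2\le\mathcal F(0).$$
*In model BE, solutions are global and have finite moments, and*
$$\mathcal F(t)+\int_0^t\mathbb E\big(\|\mathcal H\|_h^2+\eta\|Dv\|^2\big)\le\mathcal F(0)+CTt .\tag{3.1}$$

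*Proof.* The first assertion is the entropy law for a reversible diffusion on a compact manifold.

In model BE, set $X_w(Q)=\rho*[B(\bar Q)w]$ for $w\in V_K$. We compute its divergence in $Q$. The averaging map composed with its adjoint is convolution with $\rho*\rho$. This kernel has value $\|\rho\|^2$ and zero gradient at the origin, so the transport term has zero trace. The other terms linear in $Q$ have zero trace by rotational invariance and $\nabla\cdot w=0$. The divergence of $Q(Q:D)$ on the five-dimensional space $\mathbb Q$ is $6\,Q:D$. Hence
$$\operatorname{div}X_w=-12\xi\|\rho\|^2\langle\bar Q,Dw\rangle .$$
After integration by parts in $x$, the drift of $\langle v,w\rangle$ is therefore
$$\langle v\cdot\nabla w,v\rangle-\eta\langle Dv,Dw\rangle+\langle H,X_w\rangle_h+\theta\operatorname{div}X_w .\tag{3.2}$$

The last two terms, together with the drift $X_v$ of $Q$, form a vector field on the phase space. Its divergence is $\operatorname{div}X_v$. Its action on $\mathcal E_{\rm tot}=\mathcal E+\frac12\|v\|^2$ is $\theta\operatorname{div}X_v$. Thus it preserves $\nu$. The truncated Euler field also preserves $\nu$, since it conserves energy and volume. The rest of the generator is symmetric in $L^2(\nu)$.

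For fixed parameters, the generator applied to $(1+\mathcal E_{\rm tot})^p$ is bounded above by a multiple of this function. This excludes explosion and propagates moments. In particular, $\nu$ is invariant.

Let $A=-\frac\eta2\Delta$ and $\mathcal V=\theta\nabla_v\log f_t$. Testing the equation for $f_t$ with $\log f_t$ gives
$$\mathcal F(t)+\int_0^t\mathbb E\big(\|\mathcal H\|_h^2+\langle A\mathcal V,\mathcal V\rangle\big)\le\mathcal F(0).$$
For bounded $f_0$ this is justified by a cutoff in phase space, because the drift is polynomial and $\nu$ has all moments. The general case follows by truncating $f_0$ and using lower semicontinuity.

Finally, integration by parts in $v$ gives
$$\mathbb E\langle A\mathcal V,\mathcal V\rangle\ge2\,\mathbb E\langle\mathcal V,Av\rangle-\mathbb E\langle Av,v\rangle=\eta\,\mathbb E\|Dv\|^2-2\theta\operatorname{Tr}A .$$
Since $\theta\operatorname{Tr}A\le C\theta K^5\le CT$, we obtain (3.1). ∎

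For a smooth vector field $X$ of polynomial growth on the configuration space, integration by parts gives
$$\mathbb E\langle\mathcal H,X\rangle_h=\mathbb E\big[\theta\operatorname{div}X-\langle\nabla\mathcal E,X\rangle_h\big].\tag{3.3}$$
In model BE, Itô's formula and (3.2) can therefore be written as
$$\begin{aligned}
\frac d{dt}\mathbb E\,\Phi(t,Q)&=\mathbb E\big[\partial_t\Phi+\langle\nabla\Phi,\mathcal H+\rho*[B(\bar Q)v]\rangle_h\big],\\
\frac d{dt}\mathbb E\langle v,w\rangle&=\mathbb E\big[\langle v\cdot\nabla w,v\rangle-\eta\langle Dv,Dw\rangle+\langle\bar{\mathcal H},B(\bar Q)w\rangle\big],\qquad w\in V_K .
\end{aligned}\tag{3.4}$$
The first identity, without $B$, also holds in model LL, and for functions of $m$ in model MS.

A deterministic field $\omega(x)\in\mathfrak{so}(3)$ generates rotations that preserve volume and the single-site energies. So (3.3) gives the torque identity
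$$\mathbb E\langle\mathcal H,\omega Q\rangle_h=\mathbb E\langle\Delta_hQ,\omega Q\rangle_h .\tag{3.5}$$
In model MS we rotate both $Q$ and $m$. As $f_t$ depends only on $m$, the left side of (3.5) becomes $\mathbb E\langle\mathcal H,\omega m\rangle_h$.

### 3.2. A key lemma

Let $P(t,x)\in\mathcal M$ be smooth. Let $\omega(t,x)\in\mathfrak{so}(3)$ be the solution of least norm of $\omega P=\partial_tP$. It is smooth.

**Lemma 3.2.** *Assume $\mathcal F\le C$. Let $H_0$ be a smooth field such that $\Lambda=H_0-\Delta P$ is normal along $P$. Then*
$$\mathcal I=\langle\partial_tH_0-\omega H_0,q\rangle_h+\langle\Delta P,\partial_tP\rangle-\langle\Delta_hQ,\omega Q\rangle_h$$
*satisfies $|\mathbb E\mathcal I|\le C(\mathcal R+\mathbb E\Psi+\delta)$.*

*Proof.* Substitute $Q=P+q$ and sum by parts. Up to $O(h(1+\|q\|_h))$,
$$\langle\Delta_hQ,\omega Q\rangle_h=\langle\Delta P,\partial_tP\rangle+\langle\Delta\partial_tP-\omega\Delta P,q\rangle_h+\langle\Delta_hq,\omega q\rangle_h .$$
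With the same error,
$$\mathcal I=\langle\partial_t\Lambda-\omega\Lambda,q\rangle_h-\langle\Delta_hq,\omega q\rangle_h .$$
For constant $\omega'\in\mathfrak{so}(3)$, differentiating the identity $\Lambda:\omega'P=0$ in time gives
$$(\partial_t\Lambda-\omega\Lambda):\omega'P=\Lambda:(\omega\omega'-\omega'\omega)P=0 .$$
Thus $\partial_t\Lambda-\omega\Lambda$ is normal, and Lemma 2.3 controls the first term. Proposition 2.2(i), applied to $\pm\omega$, controls the second. ∎

## 4. Uniform estimates and proof of Theorem 1.1

Let $H_0$ be given by (1.6). Set
$$w=v-u,\qquad G=\mathcal H-H_0,$$
$$\mathcal X=\mathcal R+\mathbb E\Psi+\delta,\qquad\mathcal D=\mathbb E\big(\|G\|_h^2+\eta\|Dw\|^2\big).$$
The proof has four steps.

**Step 1. Preliminary bounds.** By Lemma 3.1, $\mathcal F(t)\le C$ on $[0,t_*]$. Combining (3.1), Lemma 2.3, and (2.2) with $P=u=0$, we get
$$\sup_t\mathbb E\big(\|v\|^2+\|\nabla\bar Q\|^2+\|Q\|_{4,h}^4\big)+\int_0^{t_*}\mathbb E\big(\|\mathcal H\|_h^2+\|\nabla v\|^2\big)\le C .\tag{4.1}$$

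Below, $\approx$ means equality up to a function whose $L^1(0,t_*)$ norm is at most $C\delta$. By (4.1), the following replacements cause only such errors: $\Pi u$ by $u$; $\bar\varphi$ or $\rho*\varphi$ by $\varphi$, for smooth $\varphi$; and Riemann sums of smooth functions by integrals.

Let $r=\|\bar Q-P\|_{H^1}+\|\bar Q-P\|_{L^4}^2$. Since $S_Q$ is quadratic in $Q$,
$$\|(B(\bar Q)-B(P))u\|\le Cr,\qquad\|(B(\bar Q)-B(P))w\|_{L^1}\le Cr\|Dw\| .\tag{4.2}$$
Here we used $\|w\|_{H^1}\le C\|Dw\|$, which holds because $w$ has mean zero. By (2.2) and Lemma 2.3,
$$\mathbb E\big(r^2+\|w\|^2+\|q\|_h^2\big)\le C\mathcal X .\tag{4.3}$$

**Step 2. The corrected relative free energy.** Define
$$\mathcal R_1=\mathcal F-\mathbb E\langle v,u\rangle+\tfrac12\|u\|^2-\tfrac12\|\nabla P\|^2+\mathbb E\langle H_0,q\rangle_h .$$
Then $\mathcal R_1-\mathcal R=\mathbb E\langle H_0-\Delta P,q\rangle_h+O(h)$. Lemma 2.3 gives
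$$|\mathcal R_1-\mathcal R|\le C_2(\mathbb E\Psi+\delta).\tag{4.4}$$

Use the second identity in (3.4) with the test field $\Pi u(t)$, and use (1.6) with the test field $w$. We obtain
$$\begin{aligned}
\frac d{dt}\big(\tfrac12\|u\|^2-\mathbb E\langle v,u\rangle\big)-\eta\,\mathbb E\|Dv\|^2\approx\mathbb E\big[&-\eta\|Dw\|^2-\langle w\cdot\nabla u,w\rangle\\
&-\langle\bar{\mathcal H},B(\bar Q)u\rangle-\langle H_0,B(P)w\rangle\big].
\end{aligned}$$
Since $\partial_tP$ is tangent, $\langle H_0,\partial_tP\rangle=\langle\Delta P,\partial_tP\rangle$. The first identity in (3.4) therefore gives
$$\begin{aligned}
\frac d{dt}\big(\mathbb E\langle H_0,q\rangle_h-\tfrac12\|\nabla P\|^2\big)-\mathbb E\|\mathcal H\|_h^2\approx\mathbb E\big[&-\|G\|_h^2-\langle G,H_0\rangle_h\\
&+\langle\partial_tH_0,q\rangle_h+\langle H_0,B(\bar Q)v\rangle\big].
\end{aligned}$$
Add these two relations and use $\partial_tP=H_0+B(P)u$. Together with (3.1), this yields
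$$\mathcal R_1(t)+\int_0^t\mathcal D\le\mathcal R_1(0)+C\delta+\int_0^t\mathbb E(I_1+I_2),$$
where
$$\begin{aligned}
I_1&=-\langle w\cdot\nabla u,w\rangle+\langle H_0,(B(\bar Q)-B(P))w\rangle-\langle\bar G,(B(\bar Q)-B(P))u\rangle,\\
I_2&=\langle\partial_tH_0,q\rangle_h-\langle G,\partial_tP\rangle_h .
\end{aligned}$$
By (4.2) and (4.3), $\mathbb EI_1\le\frac14\mathcal D+C\mathcal X$.

The term $I_2$ looks linear in the errors. To treat it, write $\partial_tP=\omega Q-\omega q$ and use the torque identity (3.5). Since
$$\langle H_0,\omega Q\rangle_h=\langle\Delta P,\partial_tP\rangle_h-\langle\omega H_0,q\rangle_h,$$
we find
$$\mathbb EI_2=\mathbb E\mathcal I+\mathbb E\langle G,\omega q\rangle_h+O(h).$$
Lemma 3.2 gives $\mathbb EI_2\le\frac14\mathcal D+C\mathcal X$. Consequently,
$$\mathcal R_1(t)+\frac12\int_0^t\mathcal D\le\mathcal R_1(0)+C\delta+C\int_0^t\mathcal X .\tag{4.5}$$

**Step 3. The $L^2$ estimate.** Put $z_x=\psi'(q_x)$. Then $\|\bar z\|_{L^\infty}\le1$ and $\|\bar z\|\le\|z\|_h\le\|q\|_h$. By (3.4),
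$$\frac d{dt}\mathbb E\Psi\approx\mathbb E\big[\langle z,G\rangle_h+\langle\bar z,B(\bar Q)v-B(P)u\rangle\big].$$
Decompose
$$B(\bar Q)v-B(P)u=B(P)w+(B(\bar Q)-B(P))u+(B(\bar Q)-B(P))w .$$
Estimate the first two terms in $L^2$ and the last one in $L^1$. By (4.2) and (4.3),
$$\mathbb E\Psi(t)\le\mathbb E\Psi(0)+C\delta+C\int_0^t\big(\mathcal X+\sqrt{\mathcal X\mathcal D}\big).\tag{4.6}$$

**Step 4. Conclusion.** Add $C_2+1$ times (4.6) to (4.5). Use (4.4), and absorb $\sqrt{\mathcal X\mathcal D}$ by Young's inequality. This gives
$$\mathcal X(t)\le C\big(\mathfrak E(0)+\delta\big)+C\int_0^t\mathcal X .$$
Gronwall's lemma and (4.3) prove Theorem 1.1. ∎

## 5. Proof of Theorem 1.2

### 5.1. The Lebwohl–Lasher model

Here $H_0=\partial_tP$, and $H_0-\Delta P$ is normal by (1.7). Step 2 of Section 4, with all fluid terms removed, proves (4.4) and (4.5). The consistency errors are now $O(h)$. In addition,
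$$\frac d{dt}\mathbb E\Psi=\mathbb E\langle q,G\rangle_h,$$
which gives (4.6). Step 4 completes the proof.

### 5.2. The Maier–Saupe model

It is again enough to establish (4.4)–(4.6), with suitable $\mathcal R_1$ and $\mathcal D$. We need one averaging lemma.

**Lemma 5.1.** *Assume $\mathcal F\le C$. Let $k_x(Q,m)$ be uniformly bounded functions, and put*
$$b_x=k_x(Q_x,m_x)-[k_x(Q_x,\cdot)]_{Q_x}.$$
*Then*
$$\Big|\mathbb E\,h^3\sum_xb_x\Big|\le C\sqrt\varepsilon,\qquad\mathbb E\|Jb\|_h^2\le C(\varepsilon+R^{-3}).$$

*Proof.* We may take $k_x$ to be scalar. Under $\nu$ and given $Q$, the $b_x$ are independent, bounded and centered. Hoeffding's lemma gives, for real $a_x$,
$$\int e^{\sum a_xb_x}d\nu\le e^{C\sum a_x^2}.$$
Take $a_x=\pm\sqrt\varepsilon$ and apply (2.1). Since $h^3/\theta=\alpha\varepsilon$, this gives the first bound.

Next take $a=\sqrt{2c}\,Jz$, where the $z_x$ are independent standard Gaussians, and average over $z$. For small $c$,
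$$\int e^{c\sum|(Jb)_x|^2}d\nu\le e^{C\operatorname{Tr}J^2}\le e^{C\varepsilon^{-3/2}} .$$
The second bound follows from (2.1), because $h^3\varepsilon^{-3/2}=R^{-3}$. ∎

**Step 1. The corrector.** Let $g(t,x,m)=g_{\omega,P}(m)$, and define
$$\hat g(t,x,Q)=[g]_Q,\qquad H_0=\partial_Q\hat g(t,x,P).$$
For every smooth function $k(m)$, equivariance gives
$$[\omega'm\cdot\nabla_mk]_Q=\partial_Q[k]_Q:\omega'Q .\tag{5.1}$$
By (5.1), (1.3) and (1.4), we have $H_0:\omega'P=\gamma\,\partial_tP:\omega'P$ for all $\omega'$. Thus $H_0-\Delta P$ is normal, by (1.7).

Set $\tilde g=\partial_tg+\omega m\cdot\nabla_mg$. By (5.1),
$$[\tilde g]_Q=\partial_t\hat g+\partial_Q\hat g:\omega Q .$$
At $Q=P$ this function vanishes, because $\hat g(t,x,P(t,x))\equiv0$. Its gradient there is $\partial_tH_0-\omega H_0$.

For bounded $k(m)$, the first two derivatives of $Q\mapsto[k]_Q$ are bounded on $\mathbb Q$. Lemma 5.1 and Taylor's formula therefore give
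$$\begin{aligned}
\mathbb E\,h^3\sum_xg(t,x,m_x)&=\mathbb E\langle H_0,q\rangle_h+O(\mathbb E\Psi+\delta),\\
\mathbb E\,h^3\sum_x\tilde g(t,x,m_x)&=\mathbb E\langle\partial_tH_0-\omega H_0,q\rangle_h+O(\mathbb E\Psi+\delta).
\end{aligned}\tag{5.2}$$
Define
$$\mathcal R_1=\mathcal F-\tfrac12\|\nabla P\|^2+\mathbb E\,h^3\sum_xg,\qquad G=\mathcal H-\nabla_mg,\qquad\mathcal D=\mathbb E\|G\|_h^2 .$$
Then (4.4) follows from (5.2) and Lemma 2.3.

**Step 2. The free energy estimate.** Lemma 3.1 and (3.4) give
$$\mathcal R_1(t)+\int_0^t\mathcal D\le\mathcal R_1(0)+\int_0^t\mathbb E\Big[\langle\Delta P,\partial_tP\rangle+h^3\sum_x\partial_tg-\langle G,\nabla_mg\rangle_h\Big].\tag{5.3}$$
Choose $\chi\in C_c^\infty(\mathbb Q)$ equal to one on $\mathcal M$, and put
$$Y_x=\chi(Q_x)\big(\omega m_x-\nabla_mg_{\omega,Q_x}(m_x)\big).$$
By (1.3), $Y_x$ is divergence free with respect to $\pi_{Q_x}$. This has two consequences. First, $\mathbb E\langle\mathcal H,Y\rangle_h=0$, by integration by parts in $m$ at fixed $Q$. Second, $[\nabla_mg\cdot Y_x]_{Q_x}=0$. Lemma 5.1 now gives
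$$\mathbb E\langle G,Y\rangle_h=O(\sqrt\varepsilon).$$

Moreover, $\nabla_mg=\omega m-Y+O(|q|)$ at every site. By the torque identity (3.5),
$$\mathbb E\langle G,\nabla_mg\rangle_h=\mathbb E\langle\Delta_hQ,\omega Q\rangle_h-\mathbb E\langle\nabla_mg,\omega m\rangle_h+O\big(\sqrt{\mathcal D\,\mathbb E\Psi}+\delta\big).$$
In view of (5.2), the integrand on the right of (5.3) is
$$\mathbb E\mathcal I+O\big(\sqrt{\mathcal D\,\mathbb E\Psi}+\mathbb E\Psi+\delta\big).$$
Lemma 3.2 proves (4.5).

**Step 3. The $L^2$ estimate.** Up to an additive nonnegative constant, $\mathbb E\Psi$ equals $\frac12\mathbb E\|J\sigma-P\|_h^2$. Hence
$$\frac d{dt}\mathbb E\Psi=\mathbb E\big\langle J\sigma-P,\ J(\mathcal H\cdot\nabla_m\sigma)-\partial_tP\big\rangle_h .$$
Let $k=\nabla_mg\cdot\nabla_m\sigma$, and let $b$ be as in Lemma 5.1. Since $F'(P)=0$, we have $[\sigma]_P=P$. Thus (1.3) gives
$$[k]_P=[\omega m\cdot\nabla_m\sigma]_P=\omega P=\partial_tP .$$
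The operator $J$ is a contraction, and $J\varphi=\varphi+O(\varepsilon)$ for smooth $\varphi$. Therefore
$$\|J(\mathcal H\cdot\nabla_m\sigma)-\partial_tP\|_h\le C\big(\|G\|_h+\|Jb\|_h+\|q\|_h+\varepsilon\big).$$
Lemma 5.1 gives (4.6). Step 4 of Section 4 completes the proof of Theorem 1.2. ∎

## 6. Proof of Theorem 1.4

Let $\mathbb E_\nu$ denote expectation for the stationary process. The relative entropy of our path law with respect to the stationary path law is $\mathcal F(0)/\theta$. Hence, if $\mathbb E_\nu e^{Y_j/\theta}\le1$ for $j=1,\dots,j_0$, then
$$\mathbb E\max_jY_j\le E_0+\theta\log j_0 .\tag{6.1}$$

For a smooth tangent vector field $X(t,Q)$ on $\mathcal M^{\mathbb T_h}$, put $V_X=\theta\operatorname{div}X-\langle\nabla\mathcal E,X\rangle_h$. For every smooth function $f$,
$$\int V_Xf^2d\nu=-2\theta\int f\langle X,\nabla f\rangle_h\,d\nu\le\int\big(\|X\|_h^2f^2+\theta^2\|\nabla f\|_h^2\big)d\nu .$$
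Thus the generator plus the potential $\theta^{-1}(V_X-\|X\|_h^2)$ is nonpositive in $L^2(\nu)$. The Feynman–Kac formula gives
$$\mathbb E_\nu\exp\Big(\frac1\theta\int_{t_1}^{t_2}(V_X-\|X\|_h^2)\,dt\Big)\le1 .\tag{6.2}$$
For smooth deterministic $\varphi(t,x)$, Itô's formula reads
$$d\langle\varphi,Q\rangle_h=\big(\langle\partial_t\varphi,Q\rangle_h+V_{\varphi^\top}\big)dt+dM,\tag{6.3}$$
where the martingale $M$ has quadratic variation at most $2\theta\int\|\varphi\|_h^2dt$.

**Step 1. Compactness.** Let $\varphi$ be independent of time. Combine (6.2) with the exponential martingale of $M$ by the Cauchy–Schwarz inequality. We get
$$\mathbb E_\nu\exp\Big(\frac{\langle\varphi,Q(t_2)-Q(t_1)\rangle_h}{2\theta}\Big)\le\exp\Big(\frac{|t_2-t_1|\,\|\varphi\|_h^2}\theta\Big).$$
So $\theta^{-1/2}\langle\varphi,Q(t)\rangle_h$ has sub-Gaussian increments with Brownian scaling. By the Garsia–Rodemich–Rumsey inequality, the square of its $C^{1/4}$ seminorm has a uniformly bounded exponential moment. The entropy inequality then gives
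$$\mathbb E\|\langle\varphi,Q\rangle_h\|^2_{C^{1/4}([0,t_*])}\le C_\varphi .$$
As $Q$ is bounded, this proves tightness in $C([0,t_*];H^{-1})$.

Let $Q_{>L}$ be the part of $Q$ with frequencies $|k|>L$. Apply Proposition 2.2(ii) with $P=0$ and $\beta_j=L^2/\lambda_k$ on these modes. It gives
$$\mathbb E\|Q_{>L}(t)\|_h^2\le E_0L^{-2}+CT .$$
Since $T\to0$, tightness in $L^2((0,t_*)\times\mathbb T^3)$ follows. In particular, every limit takes values in $\mathcal M$.

**Step 2. Regularity of the limit.** At a fixed time, apply (6.1) to the functions $\ell$ associated with finitely many smooth $\mathbb Q$-valued fields $P_j$, one of which is zero. Pass to the limit, and then increase the family to a countable dense set. By duality,
$$\tfrac12\mathbb E\|\nabla Q(t)\|^2\le E_0 .$$
Argue in the same way with (6.2) and (6.3), for fields $\varphi$ compactly supported in time. The martingales vanish in the limit, so
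$$\mathbb E\sup_\varphi\int_0^{t_*}\big(-\langle\partial_t\varphi,Q\rangle-\|\varphi\|^2\big)dt\le E_0 .$$
Hence $\mathbb E\int_0^{t_*}\|\partial_tQ\|^2\le4E_0$, and $Q\in H^1$ almost surely.

**Step 3. Identification of the equation.** Let $P(t,x)\in\mathbb Q$ and $\omega(t,x)\in\mathfrak{so}(3)$ be arbitrary smooth fields, with $\omega$ compactly supported in time. Put $q=Q-P$, and use (6.2) with
$$X=(\omega P)^\top-\omega Q=-(\omega q)^\top,\qquad V_X=V_{(\omega P)^\top}-\langle\Delta_hQ,\omega Q\rangle_h .$$
Use also Proposition 2.2(i) at every time, and integrate in time. When the two exponents are added, the terms quadratic in $Q$ that contain $\Delta_h$ cancel:
$$\langle\Delta_hq,\omega q\rangle_h-\langle\Delta_hQ,\omega Q\rangle_h=-\langle Q,\Delta_h(\omega P)\rangle_h-\langle\Delta_hP,\omega q\rangle_h .$$

Apply (6.1) to each of the two bounds, for a finite family of pairs $(P,\omega)$, and add the results. After using (6.3), all remaining terms pass to the limit in $L^2$. Increasing the family gives
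$$\mathbb E\sup_{P,\omega}\mathcal W(P,\omega)\le(1+t_*)E_0,$$
where
$$\mathcal W=\int_0^{t_*}\Big(-\langle Q,(\partial_t+\Delta)(\omega P)\rangle-\langle\Delta P,\omega q\rangle-\langle Q,\Delta P\rangle-\tfrac12\|\nabla P\|^2-C_\omega\|q\|^2\Big)dt .$$
Here $P$ and $\omega$ range over countable dense vector spaces over the rationals, and $C_\omega$ does not depend on $P$.

For each sample and each $\omega$, let $P\to Q$ in $H^1$. Then $\mathcal W$ tends to
$$\int_0^{t_*}\Big(\langle\partial_tQ,\omega Q\rangle+\langle\nabla Q,(\nabla\omega)Q\rangle+\tfrac12\|\nabla Q\|^2\Big)dt .$$
Almost surely, this expression is bounded above uniformly in $\omega$. Its part linear in $\omega$ must therefore vanish:
$$\int_0^{t_*}\big(\langle\partial_tQ,\omega Q\rangle+\langle\nabla Q,(\nabla\omega)Q\rangle\big)dt=0 .$$
By density, the identity extends to bounded $\omega\in H^1$ compactly supported in time. Every bounded $H^1$ test field tangent to $\mathcal M$ along $Q$ has the form $\omega Q$ with such an $\omega$. This is the weak formulation of (1.7), in the conservation form of [He]. Theorem 1.4 is proved. ∎
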